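\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\title{Differentially private testing for relevant dependencies:\\
an elementary proof of level and consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bastian, Dette and Dunsche (2025) proposed a differentially private test of
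whether one of $p$ dependence measures exceeds a given threshold. Their main
theorem states that the test is consistent and has asymptotic level $\alpha$.
We give a short proof that takes only Bernstein's inequality for
$U$-statistics from the literature. A union bound settles the extreme value
branch of the test, and one Lindeberg comparison settles the bootstrap branch.
The proof needs no assumption on the signs of the correlations, and it allows
$\log p=O(n^\kappa)$ for every $\kappa<1/3$ instead of $\log p=o(n^{1/5})$.
The level statement requires two corrections to the printed pseudo-code, and
we show by examples that neither can be omitted.
\end{abstract}

\section{Introduction}

When many variables are recorded on each individual, some of them are almost
certainly dependent. The useful question is then whether any dependence is
strong enough to matter. For a vector $\theta\in\R^p$ of dependence measures,
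such as all pairwise Kendall's $\tau$ coefficients, and a threshold
$\Delta>0$, this leads to the \emph{relevant hypotheses}
\begin{equation}\label{hyp}
 H_0:\ \norm{\theta}_\infty\le\Delta ,\qquad
 H_1:\ \norm{\theta}_\infty>\Delta .
\end{equation}

\citet{BDD}, abbreviated BDD below, test \eqref{hyp} under differential
privacy. Their procedure looks for a gap in the ordered estimates. If it finds
one, it runs a Gaussian bootstrap on at most $\log p$ coordinates above the
gap. Otherwise it falls back on a Gumbel or a Hoeffding threshold. Theorem~4.3
of BDD gives the level and consistency of this test. Its proof combines a
high-dimensional central limit theorem for $U$-statistics, Gaussian comparison
and anti-concentration theorems, Slepian's lemma and an extreme value limit.

None of these results is needed. This paper makes the following contributions.
\begin{itemize}
\item[(1)] We show that the fallback threshold exceeds the null fluctuations
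by a constant factor. Its type~I error therefore tends to zero by a union
bound, whatever the correlations. This removes Slepian's lemma, the Gumbel
limit and the positive correlation assumption (E) of BDD.
\item[(2)] We use the fact that the bootstrap involves only $m\le\log p$
coordinates, so that a loss of $\sqrt m$ is affordable. Anti-concentration
then follows by differentiating one integral, and a single Lindeberg argument
handles both the data and the bootstrap sample.
\item[(3)] We extend the theorem to $\log p=O(n^\kappa)$, $\kappa<1/3$, with
no additional argument.
\item[(4)] We show that the level statement is false for the pseudo-code read
literally. The bootstrap branch must use the statistic that appears in the
proof of BDD, and the fallback threshold must be scaled to the variance of the
$U$-statistics (Remark~\ref{rem:code} and Section~\ref{sec:ex}).
\end{itemize}

\noindent\textbf{Related work.}
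The non-private problem was studied by \citet{BDH}. BDD take their Gaussian
approximation from that paper, their Gaussian comparison from \citet{CCK15}
and their jackknife bound from \citet{Zhou}. Far sharper approximations than
ours are now available for sums in high dimensions, see \citet{CCKK}, but we
do not use them. The devices in our proof are known. The replacement method is
due to \citet{Lind}, and its use for maxima smoothed by exponential sums goes
back to \citet{Chat} and \citet{CCK13}. The dilation bound \eqref{dil} is the
elementary bound on total convex influence, see \citet{DNS} and \citet{NP}.
\citet{Vij} improves its constant $\sqrt{2m}$ to $4\log m$ by a longer
geometric argument. The linearization is that of \citet{H48}, and the
representation \eqref{jack} of the jackknife is used in \citet{BDH}. Kernels
of large order are used to obtain sharp constants by \citet{Mins} in a
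different problem.

\section{Background}

We first fix the notation and then describe the test. The privacy mechanisms
enter only through the size of the noise they add.

\subsection{$U$-statistics}

Let $X_1,\dots,X_n$ be i.i.d.\ and let $h$ be a symmetric $\R^p$-valued kernel
of order $r$. Put $\theta=\E h(X_1,\dots,X_r)$ and
\[
 U=\binom nr^{-1}\sum_{l_1<\dots<l_r}h(X_{l_1},\dots,X_{l_r}),\qquad
 g(x)=\E h(x,X_2,\dots,X_r)-\theta,\qquad \zeta=\Cov g(X_1).
\]
The jackknife estimator of $r^2\zeta$ is
$\hat\zeta=(n-1)\sum_{l=1}^n(U^{(l)}-U)(U^{(l)}-U)^\top$, where $U^{(l)}$
omits $X_l$. A subscript $J\subset\{1,\dots,p\}$ selects a subvector or a
principal submatrix, and $\norm{\cdot}_{\max}$ is the largest absolute entry
of a matrix. The values $|U_j|$ in decreasing order are denoted by
$|U|_{(j)}$, and likewise for $\theta$.

The order $r$, the bound $L$ on the kernel, the threshold $\Delta\in(0,L)$,
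the level $\alpha$ and the privacy budget $\rho$ are fixed. The law of $X_1$
and the kernel may vary with $n$, and $p\to\infty$ as in BDD. Constants $C$
do not depend on $n$ and may change from line to line. ``With high
probability'' means with probability tending to one.

\subsection{The private test}\label{sec:test}

All noise variables below are freshly drawn. The variables $Y,Y_1,\dots,Y_B$
are centered normal with variance $O(1/n)$, and $B\to\infty$.

\smallskip\noindent\textbf{(1) Selection.}
Let $\hat k$ maximize $q_j+G_j$, where $q_j=|U|_{(j)}-|U|_{(j+1)}$ and the
$G_j$ are Gumbel variables of scale $O(1/n)$. Compare $4rL/n$ with a
$(1-\delta)$ lower confidence bound for $q_{\hat k}$, formed by adding
Gaussian noise of scale $O(1/n)$. If the bound does not exceed $4rL/n$, put
$\hat J=\bot$. Otherwise $\hat J$ is the set of indices of the $\hat k$
largest $|U_j|$, thinned at random to $\lfloor\log p\rfloor$ elements if
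$\hat k>\log p$.

\smallskip\noindent\textbf{(2) Bootstrap branch.}
If $\hat J=J\ne\bot$, put
\[
 T=\sqrt n(\norm{U_J}_\infty-\Delta)+Y,\qquad
 \hat\Sigma=(D\hat\zeta_JD+N)_+,\qquad D=\operatorname{diag}(\sign U_j)_{j\in J}.
\]
Here $N$ is symmetric with centered normal entries of standard deviation
$O(|J|/n)$, and $(\cdot)_+$ is the Frobenius projection onto the positive
semidefinite matrices. Draw $Z^*_1,\dots,Z^*_B$ from
$\mathcal N(0,\hat\Sigma)$ and set $T_b^*=M(Z_b^*)+Y_b$, where
\[
 M(x)=\norm{x}_\infty\ \text{ and }\ \alpha\in(0,1),\qquad\text{or}\qquad
 M(x)=\max_jx_j\ \text{ and }\ \alpha\in(0,1/2).
\]
Reject if $T\ge\hat q$, the $\lfloor(1-\alpha)B\rfloor$-th smallest of the
$T_b^*$.

\smallskip\noindent\textbf{(3) Fallback branch.}
If $\hat J=\bot$, reject if $T=\sqrt n(\norm U_\infty-\Delta)+Y\ge Q$. With
$a_p=\sqrt{2\log p}$ and a fixed $\gamma\in(0,\Delta]$, the Gumbel and
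Hoeffding choices of $Q$ are
\begin{equation}\label{thr}
\begin{split}
 Q_G&=\sqrt{r\{L^2-(\Delta-\gamma)^2\}}\,
 \Big(a_p-\frac{\log\log\frac1{1-\alpha}+\frac12\log(4\pi\log p)}{a_p}\Big),\\
 Q_H&=\sqrt{2rL^2\log(2p/\alpha)} .
\end{split}
\end{equation}
We allow any deterministic $Q$ with $Q/a_p\to\omega\in(0,\infty)$. Rejection
in either branch is denoted by $\phi=1$.

\begin{remark}\label{rem:code}
The pseudo-code of BDD and their proof do not agree in every detail. Two
differences affect the level.
\begin{itemize}
\item[(i)] The pseudo-code uses $\norm U_\infty$ in the bootstrap branch,
while the proof uses $\norm{U_J}_\infty$, as we do. The two are equal unless
the selected set has been thinned.
\item[(ii)] The proof of BDD calibrates the Gumbel threshold by $p$
independent normal variables whose variance is meant to bound $r^2\zeta_{jj}$.
This gives $Q_G$. Their variance bound omits the factor $r$, and their printed
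threshold leaves $a_p$ unscaled, so that $\omega=1$. Their Hoeffding threshold
has $L$ in place of $L^2$.
\end{itemize}
The other points are conventions. The pseudo-code takes
$M=\norm\cdot_\infty$, while the proof takes $M=\max$ and $\alpha<1/2$; we
cover both. As in that proof, the bootstrap is on the $\sqrt n$ scale and uses
one private covariance matrix, and $B\to\infty$ stands in for the exact
quantile. The projection only ensures that $\hat\Sigma$ is a covariance matrix.
\end{remark}

\section{Statistical guarantees}

We keep the labels of BDD for the assumptions.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(B)] $|h_j|\le L$ for all $j$.
\item[(V)] There are constants $\underline b>0$ and $c\in(0,\Delta)$ such
that $\zeta_{jj}>\underline b$ whenever $|\theta_j|>c$.
\item[(P)] $\displaystyle\sum_{J\ne\bot}\ \sup_s\big|
\PR(\hat J=J,\ \norm{U_J}_\infty\ge s)-
\PR(\hat J=J)\,\PR(\norm{U_J}_\infty\ge s)\big|\to0$.
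\end{itemize}
\end{assumption}

Conditions (B) and (V) are unchanged. In BDD, (P) requires that, outside an
event of vanishing probability, conditioning on the selected indices does not
alter the joint law of the corresponding $U_j$. Independent thinning preserves
this property. The sum above is then at most a constant times the probability
of the exceptional event, so their condition implies ours. For consistency we
also use their gap condition
\begin{equation}\label{gap}
 |\theta|_{(k)}-|\theta|_{(k+1)}\ \ge\
 \max_{j\ne k}\big(|\theta|_{(j)}-|\theta|_{(j+1)}\big)
 +\sqrt{\log(n)\log(p\vee n)/n}.
\end{equation}

\begin{theorem}\label{main}
Suppose that \textup{(B)} holds and $\log p=O(n^\kappa)$ for some
$\kappa\in(0,1/3)$.
\begin{itemize}
\item[\textup{(1)}] If $\norm\theta_\infty\le\Delta-\gamma_0$ for a constant
$\gamma_0>0$, then $\PR(\phi=1)\to0$.
\item[\textup{(2)}] If $\norm\theta_\infty\le\Delta$, \textup{(V)} and
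\textup{(P)} hold, and $Q=Q_G$ or $Q=Q_H$, then
$\limsup_n\PR(\phi=1)\le\alpha$. The same holds for any other $Q$ for which
there are constants $\eta>0$ and $v<\omega^2$ with
\begin{equation}\label{var}
 r^2\zeta_{jj}\le v\quad\text{whenever }|\theta_j|\ge\Delta-\eta .
\end{equation}
\item[\textup{(3)}] Let
$\norm\theta_\infty\ge\Delta+\gamma_1\sqrt{\log(p)/n}$ for a constant
$\gamma_1>\sqrt2\,\omega$. If \textup{(a)} $\hat J=\bot$ with high
probability, or \textup{(b)} condition \eqref{gap} holds for some
$k\le\log p$, then $\PR(\phi=1)\to1$.
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{app}. With the corrections in
Remark~\ref{rem:code}, Theorem~\ref{main} contains all three parts of
Theorem~4.3 of BDD and its final assertion on the concentration based test.

\begin{remark}
The corrections matter only for part (2). Parts (1) and (3) hold for the
printed thresholds, and their proofs also apply to the statistic
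$\norm U_\infty$. Part (2) covers the printed Gumbel threshold whenever
\eqref{var} holds with $v<1$, and the printed Hoeffding threshold whenever
$L\le1$, by \eqref{slack}. One may also read the pseudo-code as sending the
case $\hat k>\log p$ to the fallback branch. Then correction (i) is void, and
the proof applies to that selection rule without change.
\end{remark}

\section{Limitations of the printed algorithm}\label{sec:ex}

In both examples $\norm\theta_\infty=\Delta$, $\delta=1/n$ and $p$ is
polynomial in $n$. Conditions (B) and (V) hold. So does condition (E) of BDD,
because all $\theta_j$ and $\zeta_{ij}$ are non-negative.

\begin{example}[The threshold]
Let $X_1$ have $n^2$ independent Bernoulli$(3/4)$ entries, and put
\[
 h_{(i,j)}(x,y)=\tfrac in(2x_jy_j-1),\qquad 1\le i\le n,\quad 1\le j\le n^2 .
\]
Then $r=2$, $L=1$, $p=n^3$ and $\Delta=1/8$. The factors $i/n$ force every gap
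to be at most $1/n$. Hence $\PR(\hat J\ne\bot)\le\delta$, and (P) holds. The
$n^2$ statistics $U_{(n,j)}=2\bar X_j^2-1+O(1/n)$ are independent, and each
has $r^2\zeta_{(n,j),(n,j)}=27/16$. Stirling's formula gives, for fixed $x>0$,
\[
 \PR\big(\sqrt n(U_{(n,j)}-\Delta)>x\sqrt{\log n}\big)=n^{-8x^2/27+o(1)} .
\]
Thus $\sqrt n(\norm U_\infty-\Delta)>x\sqrt{\log n}$ with high probability
whenever $x^2<27/4$. The printed Gumbel threshold is asymptotic to
$\sqrt{6\log n}$, so its type~I error tends to one. The kernel $2h$ gives the
same conclusion for the printed Hoeffding threshold, since $24<27$.
\end{example}

\begin{example}[The statistic]
Let $r=1$, $h(x)=x$ and $p=2n$. The first $n$ entries of $X_1$ are independent
signs with mean $\Delta=1/2$, and the others are zero. Then \eqref{gap} holds
with $k=n$. Outside an event of vanishing probability, $\hat J$ is a random
subset of $\{1,\dots,n\}$ drawn independently of the data, so (P) holds. By
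the same binomial estimate, $\sqrt n(\norm U_\infty-\Delta)>\sqrt{\log n}$
with high probability, whereas $\hat q=o_\PR(\sqrt{\log n})$ by
Lemma~\ref{lem:boot}. With $\norm U_\infty$ in the bootstrap branch, the
type~I error tends to one.
\end{example}

\section{Conclusions}

The validity of the test follows from two features of its design. The fallback
threshold is conservative by a constant factor, and the bootstrap works in
dimension at most $\log p$. The first makes a union bound sufficient and the
second makes a crude Gaussian comparison sufficient. Assumption (P) is used
only once, in \eqref{useP}.

\appendix
\section{Proofs}\label{app}

We assume (B) and $\log p=O(n^\kappa)$ throughout. Fix
$\mu\in(\kappa/2,1/6)$ and put
\[
 \ve=n^{-\mu},\qquad \lambda_n=\sqrt{\log(np)/n}=o(n^{-1/3}).
\]

\subsection{Estimates for bounded $U$-statistics}

We use Bernstein's inequality in the following form
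(\citealp[Section~5]{H63}; \citealp[Theorem~5.6.1.A]{Serf}). If $V$ is a
$U$-statistic of $n$ i.i.d.\ observations whose real kernel has order $\ell$,
absolute value at most $K$ and variance at most $\sigma^2$, then
\begin{equation}\label{bern}
 \PR(|V-\E V|\ge s)\le
 2\exp\Big(-\frac{\lfloor n/\ell\rfloor s^2}{2\sigma^2+2Ks}\Big),\qquad s>0 .
\end{equation}

\begin{lemma}\label{lem:U}
\textup{(1)} Let $R=U-\theta-\frac rn\sum_lg(X_l)$. For all $n\ge r$ and all
$j$,
\[
 \E R_j^2\le C/n^2,\qquad \Var U_j=r^2\zeta_{jj}/n+\E R_j^2 .
\]
\textup{(2)} With high probability,
$\norm{U-\theta}_\infty+\norm{\hat\zeta-r^2\zeta}_{\max}\le C\lambda_n$.
\end{lemma}

\begin{proof}
(1) $R$ is the $U$-statistic with the bounded kernel
$h-\theta-\sum_{i\le r}g(x_i)$, which has conditional mean zero given any one
argument. Hence $R_j$ is orthogonal to each $g_j(X_l)$. For the same reason,
two of its terms are orthogonal unless they share at least two indices, and
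this happens for a fraction at most $r^4/n^2$ of the pairs.

(2) Let $V_l$ be the average of $h$ over the $r$-subsets containing $l$. Since
$nU=rV_l+(n-r)U^{(l)}$,
\begin{equation}\label{jack}
 \hat\zeta=\frac{r^2(n-1)}{(n-r)^2}\sum_{l=1}^n(V_l-U)(V_l-U)^\top .
\end{equation}
Given $X_l$, the vector $V_l$ is a $U$-statistic of order $r-1$ with mean
$\theta+g(X_l)$; for $r=1$ it equals this mean. Apply \eqref{bern} with
$s=C\lambda_n$ to the $p+np+p^2$ entries of $U$, of the $V_l$ and of
$n^{-1}\sum_lg(X_l)g(X_l)^\top$. For large $C$, each entry is within $s$ of
its (conditional) mean except with probability $2(np)^{-3}$. If all of them
are, then $V_l-U=g(X_l)+O(\lambda_n)$ uniformly, and \eqref{jack} gives the
claim.
\end{proof}

\subsection{A Gaussian comparison}

\begin{lemma}\label{lem:comp}
Fix $K,t_0>0$ and let $m\le Kn^\kappa$. Let $Z\sim\mathcal N_m(0,\Sigma)$ with
$\norm\Sigma_{\max}\le K$. Let $W=n^{-1/2}\sum_{l=1}^n\xi_l$, where the
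$\xi_l\in\R^m$ are i.i.d.\ and centered, are either Gaussian or satisfy
$\norm{\xi_l}_\infty\le K$, and have
$\norm{\Cov\xi_1-\Sigma}_{\max}\le n^{-1/3}$. Then
\[
 \sup_{t\ge t_0,\ |u|\le2\ve}
 \big|\PR(M(W)\ge t+u)-\PR(M(Z)\ge t)\big|=o(1),
\]
with a bound that depends only on $n,K,t_0,\kappa$ and $\mu$.
\end{lemma}

\begin{proof}
Replacing $x$ by $(x,-x)$ if necessary, we may take $M=\max$. Let
$H(t)=\PR(M(Z)\le t)$, and write $Z=\Sigma^{1/2}\Gamma$ with $\Gamma$ standard
normal of density $\varphi$. With $\mathcal K=\{x:M(\Sigma^{1/2}x)\le1\}$ we
have $H(t)=\int_{\mathcal K}t^m\varphi(tx)\,dx$ for $t>0$. Differentiating and
using $\Var\norm\Gamma_2^2=2m$ gives
\begin{equation}\label{dil}
 H'(t)=t^{-1}\,\E\big[(m-\norm\Gamma_2^2)\,
 \mathbf 1\{\Gamma\in t\mathcal K\}\big]\le\sqrt{2m}/t .
\end{equation}

Next let $\beta=\ve^{-1}\log n$, and for $s\in\R$ define
\[
 f=e^{-S},\qquad S(x)=\sum_{j=1}^me^{\beta(x_j-s)} .
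\]
The absolute values of the second partial derivatives of $f$ sum to at most
$\beta^2(S^2+S)e^{-S}\le C\beta^2$. Those of the third sum to at most
$\beta^3(S^3+3S^2+S)e^{-S}\le C\beta^3$. Replace the summands
$\xi_l/\sqrt n$ one at a time by independent copies of $Z/\sqrt n$, each time
expanding $f$ to second order around the sum of the other terms. The linear
terms have mean zero, and the quadratic terms differ only through the
covariances. Adding the $n$ errors, we get, uniformly in $s$,
\[
 |\E f(W)-\E f(Z)|\le C\beta^2n^{-1/3}
 +C\beta^3n^{-1/2}\big(\E\norm{\xi_1}_\infty^3+\E\norm Z_\infty^3\big)=o(1).
\]
Here the third moments are $O(\log^{3/2}n)$ by the Gaussian tail bound, and
$\mu<1/6$.

Finally, $f(x)\ge1-m/n$ if $M(x)\le s-\ve$, and $f(x)\le e^{-n}$ if
$M(x)\ge s+\ve$. The choices $s=y-\ve$ and $s=y+\ve$ therefore yield
\[
 H(y-2\ve)-o(1)\le\PR(M(W)<y)\le H(y+2\ve)+o(1).
\]
Take $y=t+u$. By \eqref{dil}, $H$ is continuous at $t$ and
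$|H(y\pm2\ve)-H(t)|\le C\ve\sqrt m$. This tends to zero because
$\mu>\kappa/2$.
\end{proof}

\subsection{Analysis of the bootstrap quantile}

Let $\PR^*$ denote conditioning on everything except the bootstrap draws, and
put $\hat q=0$ if $\hat J=\bot$. Chebyshev's inequality for the number of
$T_b^*$ below $x$ shows that, for $\nu>0$ and $B\ge2/\nu$,
\begin{equation}\label{quant}
\begin{split}
 \PR^*(T_1^*\ge x)\ge\alpha+\nu\quad&\Longrightarrow\quad
 \PR^*(\hat q<x)\le1/(B\nu^2),\\
 \PR^*(T_1^*>x)\le\alpha-\nu\quad&\Longrightarrow\quad
 \PR^*(\hat q>x)\le1/(B\nu^2).
\end{split}
\end{equation}
Let $\mathcal G$ be the event that $\norm{U-\theta}_\infty\le C\lambda_n$,
that $|Y|\le\ve$, and, if $\hat J\ne\bot$, that
$\norm{\hat\Sigma-r^2D\zeta_{\hat J}D}_{\max}\le n^{-1/3}$.

\begin{lemma}\label{lem:boot}
We have $\PR(\mathcal G)\to1$ and $\hat q=o_\PR(\sqrt{\log p})$.
\end{lemma}

\begin{proof}
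The projection $(\cdot)_+$ is a contraction for the Frobenius norm and fixes
$D\hat\zeta_{\hat J}D$. Hence
\[
 \norm{\hat\Sigma-D\hat\zeta_{\hat J}D}_{\max}\le\norm N_F
 =O_\PR(\log^2(p)/n)=o_\PR(n^{-1/3}).
\]
Lemma~\ref{lem:U}(2) controls all entries of $\hat\zeta$ at once, however
$\hat J$ was chosen. Since also $Y=O_\PR(n^{-1/2})$, the first claim follows.
On $\mathcal G$ the at most $\log p$ coordinates of $Z_1^*$ have bounded
variances. So for each fixed $x>0$,
\[
 \PR^*\big(|T_1^*|>x\sqrt{\log p}\big)\le2\log(p)\,p^{-x^2/C}+o(1)\to0,
\]
and \eqref{quant} gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We treat the three parts in turn, with $n$ large.

\medskip\noindent\textbf{Case 1: $\norm\theta_\infty\le\Delta-\gamma_0$.}
On $\mathcal G$ we have $T\le-\gamma_0\sqrt n/2$ in either branch. Since $Q>0$
and $\hat q=o_\PR(\sqrt n)$, the probability of rejection tends to zero.

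\medskip\noindent\textbf{Case 2: $\norm\theta_\infty\le\Delta$.}
Lemma~\ref{lem:U}(1) with $n=r$ gives
\begin{equation}\label{slack}
 r^2\zeta_{jj}\le r\Var h_j(X_1,\dots,X_r)\le r(L^2-\theta_j^2).
\end{equation}
Thus $Q_G$ satisfies \eqref{var} with $\eta=\gamma/2$, and $Q_H$ satisfies it
with $\eta=\Delta/2$. It suffices to argue under \eqref{var}.

\smallskip\noindent\textbf{Subcase 2(a): the fallback branch.}
On $\mathcal G$, every coordinate with $|\theta_j|<\Delta-\eta$ has
$|U_j|<\Delta$. Rejection therefore requires $\sqrt n|U_j-\theta_j|\ge Q-1$
for some $j$ with $r^2\zeta_{jj}\le v$. Fix $v'\in(v,\omega^2)$. For any
$\ell\ge r$, the statistic $U_j$ is also a $U$-statistic of order $\ell$,
whose kernel is $U_j$ computed from $\ell$ observations. This kernel is
bounded by $L$. By Lemma~\ref{lem:U}(1), its variance is at most
$v/\ell+C/\ell^2\le v'/\ell$ for a large fixed $\ell$. Now \eqref{bern} with
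$s=(Q-1)/\sqrt n\to0$ and a union bound give
\[
 \PR(\phi=1,\ \hat J=\bot)\le
 \PR(\mathcal G^c)+2p\exp\Big(-(1+o(1))\frac{Q^2}{2v'}\Big)
 =o(1)+p^{\,1-\omega^2/v'+o(1)}\to0 .
\]

\smallskip\noindent\textbf{Subcase 2(b): the bootstrap branch.}
The event that $\phi=1$ and $\norm{\theta_{\hat J}}_\infty\le c$ has vanishing
probability, by the argument of Case~1. Let $\mathcal J$ be the family of sets
$J$ with $|J|\le\log p$ for which $I=\{j\in J:|\theta_j|>c\}$ is not empty.
For $J\in\mathcal J$ put
\[
 e_j=\sign\theta_j,\qquad \Sigma=(r^2e_ie_j\zeta_{ij})_{i,j\in I},\qquad
 Z\sim\mathcal N(0,\Sigma).
\]
Fix $\alpha'\in(\alpha,1)$, with $\alpha'<1/2$ if $M=\max$. By (V), $M(Z)$ has
no atoms, so there is a number $t_J$ with $\PR(M(Z)\ge t_J)=\alpha'$.
Comparison with a single coordinate of $Z$ gives $t_J\ge t_0$ for a constant
$t_0>0$. We compare first $\hat q$ and then the statistic with $t_J$. All
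estimates are uniform in $J\in\mathcal J$.

On $\mathcal G$ we have $\sign U_j=e_j$ for $j\in I$. If also $\hat J=J$, the
$I\times I$ block of $\hat\Sigma$ is therefore within $n^{-1/3}$ of $\Sigma$.
Lemma~\ref{lem:comp} with Gaussian summands gives
\[
 \PR^*(T_1^*\ge t_J)\ge\PR^*\big(M((Z_1^*)_I)\ge t_J+\ve\big)-\PR(|Y_1|>\ve)
 \ge\alpha'-o(1).
\]
By \eqref{quant}, it follows that
\begin{equation}\label{qlow}
 \PR(\hat J\in\mathcal J,\ \hat q<t_{\hat J})\to0 .
\end{equation}

Now fix $J$, without conditioning on $\hat J$, and let
$A_J=\{\sqrt n(\norm{U_J}_\infty-\Delta)\ge t_J-\ve\}$. The vectors
$\xi_l=(re_jg_j(X_l))_{j\in I}$ are bounded and have covariance $\Sigma$. Let
$W=n^{-1/2}\sum_l\xi_l$. On $\mathcal G$ we have $|U_j|<\Delta$ for
$j\in J\setminus I$, while for $j\in I$
\[
 \sqrt n(|U_j|-\Delta)\le\sqrt n\,e_j(U_j-\theta_j)\le W_j+\sqrt n|R_j| .
\]
Lemma~\ref{lem:U}(1) gives
$\PR(\sqrt n\norm{R_I}_\infty>\ve)\le C\log(p)/(n\ve^2)\to0$. Since
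$t_J-\ve>0$, Lemma~\ref{lem:comp} yields
\[
 \PR(A_J)\le\PR(M(W)\ge t_J-2\ve)+o(1)\le\alpha'+o(1).
\]
Using first \eqref{qlow} and $\PR(|Y|>\ve)\to0$, and then (P), we obtain
\begin{equation}\label{useP}
\begin{split}
 \PR(\phi=1,\ \hat J\in\mathcal J)
 &\le\sum_{J\in\mathcal J}\PR(\hat J=J,\ A_J)+o(1)\\
 &\le\sum_{J\in\mathcal J}\PR(\hat J=J)\PR(A_J)+o(1)\le\alpha'+o(1).
\end{split}
\end{equation}
Together with Subcase~2(a), letting $\alpha'\downarrow\alpha$ proves part (2).

\medskip\noindent
\textbf{Case 3: $\norm\theta_\infty\ge\Delta+\gamma_1\sqrt{\log(p)/n}$.}
We first show that thinning occurs with vanishing probability. This is clear
under (a). For (b), note that sorting is $1$-Lipschitz in the maximum norm and
that $\max_j|G_j|=O_\PR(\log(p)/n)$. Hence, uniformly in $j$,
\[
 q_j+G_j=|\theta|_{(j)}-|\theta|_{(j+1)}+O_\PR(\lambda_n).
\]
The margin in \eqref{gap} is at least $\lambda_n\sqrt{\log(n)/2}$, so
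$\hat k=k\le\log p$ with high probability.

Without thinning, $T=\sqrt n(\norm U_\infty-\Delta)+Y$ in both branches.
Choose $j$ with $|\theta_j|=\norm\theta_\infty$. Since $\Var U_j\le C/n$,
\[
 T\ge\sqrt n(|U_j|-\Delta)+Y\ge\gamma_1\sqrt{\log p}-O_\PR(1).
\]
The critical value is either $Q\sim\sqrt2\,\omega\sqrt{\log p}$ or
$\hat q=o_\PR(\sqrt{\log p})$. As $\gamma_1>\sqrt2\,\omega$ and $p\to\infty$,
the test rejects with high probability. \qed

\end{document}
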